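\documentclass[letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bB}{\mathbf B}
\newcommand{\bL}{\boldsymbol\Lambda}
\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\be}{\mathbf e}
\newcommand{\bw}{\mathbf w}
\newcommand{\bp}{\mathbf p}

\title{A Short Proof of the Rough Heston Limit of Bivariate Cumulative Heavy-Tailed INAR Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

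\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Wang, Cui and Zhu that nearly unstable bivariate heavy-tailed INAR($\infty$) processes have the rough Heston model as their scaling limit. We sum the intensity recursion instead of solving it. The result is an exact identity that bounds each increment of the counts, path by path, in terms of the current value of their martingale part. Tightness then follows from Kolmogorov's criterion, and the limit equation from dominated convergence. The limit of the same identity gives uniqueness in law by an induction on moments. The proof needs no renewal theory and no Riccati equation. We also deduce that call prices converge, uniformly in the strike and with no assumption on the transform of the limit.
\end{abstract}

\section{Introduction}

In the rough Heston model \citep{ER19}, the discounted price $S$ and its variance $V$ satisfy
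\begin{align*}
dS_t&=S_t\sqrt{V_t}\,dW^X_t,\\
V_t&=V_0+\frac1{\Gamma(\alpha)}\int_0^t(t-s)^{\alpha-1}\left(\gamma(\theta-V_s)\,ds+\gamma\nu\sqrt{V_s}\,dW^V_s\right),
\end{align*}
with $\alpha\in(1/2,1)$ and two Brownian motions of correlation $\rho$. Its derivation from order flow goes back to \cite{JR16}, who obtained the variance from nearly unstable heavy-tailed Hawkes processes, and to \cite{EFR18} and \cite{ER19}, who added the price and the leverage effect.

In discrete time, Hawkes processes are replaced by Poisson INAR($\infty$) processes. \cite{CHWW26} treat the univariate case. \citet[Theorem~2.4 and Corollary~2.5]{WCZ25} prove that a bivariate model converges to the joint price--variance dynamics. Their theorem is the subject of this paper.

The proofs of such limits that we know begin by solving the intensity equation with the renewal kernel $\psi^\tau=\sum_{k\ge1}(a_\tau\varphi)^{*k}$. This kernel is not explicit, so its asymptotics must be studied. \cite{WCZ25} use its weak convergence to a Mittag--Leffler density, and a pointwise bound drawn from the strong renewal theorem of \cite{GL62}. They then take the regularity of the limit from \cite{JR16} and \cite{ER19}, and its uniqueness from the Riccati--Volterra theory of \cite{ALP19} and \cite{AJ21}. The renewal kernel also underlies the results for general kernels in \citet[Example~2.10]{AJ21}, \cite{Xu24} and \cite{SX25}, and the recent extensions in \cite{GPR26}, \cite{WWuZ26} and \cite{WWZ26}. The last of these is closest to our setting: it adds marks to the same lattice kernel and also proves convergence of the spot variance in $L^2(0,T)$.

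We work instead with the tail of $\varphi$, which is explicit and decreasing. The contributions are the following.
\begin{enumerate}
\item \textit{Tightness and identification from one identity.} Summing the recursion gives the balance identity \eqref{eq:balance}, whose left side consists of nonnegative terms. Discarding some of them gives tightness. Keeping all of them gives the limit equation. We never estimate an individual intensity or a maximal jump.

\item \textit{Uniqueness by induction on moments.} In the limit, the bracket of the driving martingale is an affine function of that martingale. It\^o's formula therefore expresses each of its moments through moments of lower degree. The exponential integrability that makes the moments determine the law also comes from the balance identity.

\item \textit{The full theorem from textbook tools.} Theorem~\ref{thm:main} and Corollary~\ref{cor:price} are the statements of \cite{WCZ25}, including uniqueness in law and H\"older regularity. No result on Hawkes processes, INAR processes or stochastic Volterra equations is assumed. Theorem~\ref{thm:call} recovers their convergence of call prices without their two analytic hypotheses.
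\end{enumerate}

Several ingredients have precedents. The limiting balance equation is the Volterra equation written with the resolvent of the first kind. \cite{ALP19} use that form to pass to the limit in continuous equations, and \citet[Appendix~A.5]{WCZ25} use it to recover the noise from the variance. The latter also sum by parts against the tail of $\varphi$ in their deterministic error analysis. Describing the limit by a martingale and its bracket follows \cite{JR16} and \cite{AJ21}, and inequality \eqref{eq:barrier} is close in spirit to the first-passage limits of \cite{AAS26}. Moments were used to prove uniqueness for polynomial Volterra equations by \cite{ACPPS24}, through a system of integral equations for a forward curve. For the driving martingale, this system is replaced by a plain recursion. The H\"older bootstrap in Appendix~\ref{app:rate} is due to \cite{JR16} and rests on a lemma of \cite{HL28}; we include proofs of both. What we believe to be new is the use of the discrete balance identity as a pathwise a priori estimate, and the resulting proof without the renewal kernel.

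\section{From the INAR\texorpdfstring{$(\infty)$}{(infty)} Recursion to Its Rough Limit}\label{sec:limit}

\subsection{The model and its rescaling}

We recall the model of \citet[Definition~2.1]{WCZ25}. Vectors in $\R^2$ have components indexed by $+$ and $-$, the norm $|\cdot|$ is Euclidean, and $\be:=(1,1)$.

\begin{definition}[The INAR model]\label{def:model}
Fix $\alpha\in(1/2,1)$, $\beta>1$ and $\gamma,\mu,\xi_0>0$. Define the kernel $\varphi$ through its tail:
\[
\bar\varphi_0:=1,\qquad \bar\varphi_n:=\frac{n^{-\alpha}}{\Gamma(1-\alpha)},\qquad \varphi_n:=\bar\varphi_{n-1}-\bar\varphi_n,\qquad n\ge1.
\]
For integers $\tau\ge\tau_{\min}:=\lfloor\gamma^{1/\alpha}\rfloor+1$, put $a_\tau:=1-\gamma\tau^{-\alpha}$, $\mu_\tau:=\mu\tau^{\alpha-1}$ and
\[
\hat\mu_\tau(n):=\mu_\tau+\xi_0\mu_\tau\left(\frac{1-a_\tau\sum_{s=1}^{n-1}\varphi_s}{1-a_\tau}-a_\tau\sum_{s=1}^{n-1}\varphi_s\right).
\]
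Given the past, the two components of $\mathbf X^\tau_n$, $n\ge1$, are independent Poisson variables with the common mean
\begin{equation}\label{eq:lambda}
\lambda^\tau_n=\hat\mu_\tau(n)+a_\tau\sum_{s=1}^{n-1}\varphi_{n-s}\,\bw\cdot\mathbf X^\tau_s,
\qquad \bw:=\frac{(1,\beta)}{1+\beta}.
\end{equation}
\end{definition}

The sequence $\bar\varphi$ decreases because $\Gamma(1-\alpha)>1$, and the baseline is positive by \eqref{eq:baseline} below. Set
\[
\mathbf N^\tau_n:=\sum_{s=1}^n\mathbf X^\tau_s,\qquad
\delta_\tau:=\sqrt{\frac{1-a_\tau}{\mu\tau^\alpha}}=\sqrt{\frac\gamma\mu}\,\tau^{-\alpha},\qquad
\bs:=\sqrt{\frac\gamma\mu}\,\bw.
\]
The rescaled counts, compensators and martingales are
\[
\bY^\tau_t:=\delta_\tau^2\,\mathbf N^\tau_{\lfloor\tau t\rfloor},\qquad
\Lambda^\tau_t:=\delta_\tau^2\sum_{s=1}^{\lfloor\tau t\rfloor}\lambda^\tau_s,\qquad
\bL^\tau:=\Lambda^\tau\be,\qquad
\bZ^\tau:=\frac{\bY^\tau-\bL^\tau}{\delta_\tau}.
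\]
We fix a horizon $T>0$. For $r>0$, the fractional integral is $I^rf(t):=\Gamma(r)^{-1}\int_0^t(t-s)^{r-1}f(s)\,ds$. It satisfies $I^rI^{r'}=I^{r+r'}$.

\subsection{The balance identity and the scaling limit}

The rescaled tail, the rescaled cumulative baseline and their limits are
\begin{align*}
L^\tau(u)&:=a_\tau\tau^\alpha\bar\varphi_{\lfloor\tau u\rfloor},
& L(u)&:=\frac{u^{-\alpha}}{\Gamma(1-\alpha)},\\
G^\tau(t)&:=\frac{1-a_\tau}{\mu}\sum_{s=1}^{\lfloor\tau t\rfloor}\hat\mu_\tau(s),
& G(t)&:=\gamma t+\xi_0\int_0^tL(u)\,du.
\end{align*}

\begin{lemma}[Balance identity]\label{lem:balance}
Let $A^\tau:=\bw\cdot\bY^\tau$. For every $t\ge0$,
\begin{equation}\label{eq:balance}
\gamma A^\tau_t+\int_{(0,t]}L^\tau(t-s)\,dA^\tau_s=G^\tau(t)+\bs\cdot\bZ^\tau_t.
\end{equation}
On bounded intervals, $L^\tau\to L$ in $L^1$ and $G^\tau\to G$ uniformly as $\tau\to\infty$.
\end{lemma}

\begin{proof}
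This is shown in Appendix~\ref{app:balance}.
\end{proof}

The integral in \eqref{eq:balance} is the excitation that past events have not yet released. A burst of events in a window of length $h$ enters it with weight at least of order $h^{-\alpha}$, so a large burst requires a large value of the martingale. The continuous counterpart of \eqref{eq:balance}, integrated once in time, is as follows.

\begin{definition}[Balanced pair]\label{def:pair}
A \emph{balanced pair} $(Y,\bZ)$ consists of continuous adapted processes on $[0,T]$, defined on some filtered probability space and started at zero, such that $\bZ$ is an $\R^2$-valued local martingale with $\langle Z^i,Z^j\rangle=1_{\{i=j\}}Y$ and
\begin{equation}\label{eq:pair}
I^{1-\alpha}Y=I^1\left(G-\gamma Y+\bs\cdot\bZ\right).
\end{equation}
\end{definition}

Applying $I^\alpha$ to \eqref{eq:pair} and differentiating gives
\begin{equation}\label{eq:pair2}
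Y_t=I^\alpha\left(G-\gamma Y+\bs\cdot\bZ\right)(t)=\xi_0t+I^\alpha U(t),
\qquad U_t:=\gamma(t-Y_t)+\bs\cdot\bZ_t.
\end{equation}
Applying $I^{1-\alpha}$ to \eqref{eq:pair2} gives back \eqref{eq:pair}, so the two equations are equivalent.

\begin{proposition}[Tightness and limit points]\label{prop:tight}
The sequence $(\bL^\tau,\bY^\tau,\bZ^\tau)$ is $C$-tight on $[0,T]$. Each limit point has the form $(Y\be,Y\be,\bZ)$ for a balanced pair $(Y,\bZ)$.
\end{proposition}

\begin{proof}
This is shown in Appendix~\ref{app:tight}.
\end{proof}

\begin{proposition}[Uniqueness]\label{prop:unique}
All balanced pairs have the same law.
\end{proposition}

\begin{proof}
This is shown in Appendix~\ref{app:unique}.
\end{proof}

These two propositions give convergence in law. Differentiating $Y$ puts the limit in its familiar form. As usual, weak solutions are understood to be adapted and continuous.

\begin{theorem}[Scaling limit; {\citealp[Theorem~2.4]{WCZ25}}]\label{thm:main}
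As $\tau\to\infty$, $(\bL^\tau,\bY^\tau,\bZ^\tau)$ converges in law in $D([0,T],\R^6)$, with the $J_1$ topology, to
\begin{equation}\label{eq:limit}
\bL_t=\bY_t=\be\int_0^tv_s\,ds,\qquad \bZ_t=\int_0^t\sqrt{v_s}\,d\bB_s.
\end{equation}
Here $\bB=(B^1,B^2)$ is a standard planar Brownian motion, and $v$ is a nonnegative weak solution of
\begin{equation}\label{eq:v}
v_t=\xi_0+\frac1{\Gamma(\alpha)}\int_0^t(t-s)^{\alpha-1}\left(\gamma(1-v_s)\,ds+|\bs|\sqrt{v_s}\,dW^V_s\right),
\end{equation}
where
\[
W^V:=\frac{B^1+\beta B^2}{\sqrt{1+\beta^2}},\qquad |\bs|=\gamma\sqrt{\frac{1+\beta^2}{\gamma\mu(1+\beta)^2}}.
\]
The laws of $v$ and of $(\bL,\bY,\bZ)$ do not depend on the choice of nonnegative weak solution. Almost surely, $v$ is H\"older continuous of order $\alpha-1/2-\epsilon$ for every $\epsilon\in(0,\alpha-1/2)$.
\end{theorem}

\begin{proof}
This is shown in Appendix~\ref{app:rate}.
\end{proof}

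\subsection{The price process}

Fix $\theta>0$ and put $c_\tau:=\sqrt{\theta/2}\,\delta_\tau$ and $d_\tau:=c_\tau-\log(2-e^{-c_\tau})$. With $\bp:=\sqrt{\theta/2}\,(1,-1)$, the log-price of \cite{WCZ25} is
\begin{equation}\label{eq:price}
P^\tau_t:=c_\tau\left(N^{\tau,+}_{\lfloor\tau t\rfloor}-N^{\tau,-}_{\lfloor\tau t\rfloor}\right)-d_\tau N^{\tau,+}_{\lfloor\tau t\rfloor}
=\bp\cdot\bZ^\tau_t-\frac\theta2\,\frac{d_\tau}{c_\tau^2}\,Y^{\tau,+}_t.
\end{equation}

\begin{corollary}[Rough Heston limit; {\citealp[Corollary~2.5]{WCZ25}}]\label{cor:price}
Let $V:=\theta v$ and $W^X:=(B^1-B^2)/\sqrt2$. Then $P^\tau$ converges in law in $D([0,T])$, with the $J_1$ topology, to
\[
P_t=\int_0^t\sqrt{V_s}\,dW^X_s-\frac12\int_0^tV_s\,ds.
\]
The process $V$ is the nonnegative weak solution, unique in law, of the rough Heston variance equation, and the parameters are
\[
V_0=\theta\xi_0,\qquad \nu=\sqrt{\frac{\theta(1+\beta^2)}{\gamma\mu(1+\beta)^2}},\qquad \rho=\frac{1-\beta}{\sqrt{2(1+\beta^2)}}.
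\]
\end{corollary}

\begin{proof}
This is shown in Appendix~\ref{app:price}.
\end{proof}

\section{Call-Price Convergence without Transform Assumptions}\label{sec:call}

\citet[Theorem~3.12]{WCZ25} prove that call prices converge, locally uniformly in log-moneyness. They use Fourier inversion, and assume a strip of analyticity and a bound on the Riccati solution. Both assumptions can be dropped, since convergence in law and conservation of the mean are enough. \citet[Corollary~3.1]{WWZ26} use the same principle, in the form of put--call parity, for their marked model.

\begin{theorem}[Call prices]\label{thm:call}
For every $S_0>0$,
\[
\lim_{\tau\to\infty}\ \sup_{K>0}\left|\E\left[(S_0e^{P^\tau_T}-K)^+\right]-\E\left[(S_0e^{P_T}-K)^+\right]\right|=0.
\]
\end{theorem}

\begin{proof}
This is shown in Appendix~\ref{app:call}.
\end{proof}

\section{Conclusion}

The rough Heston limit of the bivariate INAR($\infty$) model follows from the summed form of its recursion. Since the tail of the kernel is positive and decreasing, this one identity controls the increments of the counts, identifies the limit, and supplies the exponential moment needed for uniqueness.

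The argument proceeds by compactness and gives no rate. In particular, it does not reprove the transform-error bounds of \cite{WCZ25}, or the convergence of the spot variance in \cite{WWZ26}. It would be interesting to know whether the balance identity shortens those arguments too.

\appendix

\section{Proofs for the Scaling Limit}

The letter $C$ denotes constants that do not depend on $\tau$ or on the time variables. Besides It\^o calculus and Skorokhod's representation theorem, we use four textbook facts. The first three are in \cite{Kal02}, and the fourth is \citet[Theorem~30.1]{Bil95}.
\begin{itemize}
\item \textit{Burkholder--Davis--Gundy (BDG).} A c\`adl\`ag local martingale $M$ started at zero satisfies $\E\sup_{s\le t}|M_s|^p\le C_p\,\E\big[[M]_t^{p/2}\big]$ for $p\ge1$.
\item \textit{Kolmogorov's criterion.} A family of continuous processes started at zero is tight in $C([0,T])$ if $\E|X_t-X_s|^p\le C|t-s|^{q}$ holds with common constants $C,p>0$ and $q>1$.
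\item \textit{Dambis--Dubins--Schwarz.} A continuous local martingale $M$ started at zero is a Brownian motion evaluated at $\langle M\rangle$, possibly on an extended space. Hence, almost surely, if $\langle M\rangle$ is $\eta$-H\"older on $[0,T]$, then $M$ is H\"older of every order below $\eta/2$.
\item \textit{Moment problem.} A law on $\R$ whose moment generating function is finite near zero is determined by its moments.
\end{itemize}

\subsection{Proof of Lemma~\ref{lem:balance}}\label{app:balance}

Put $q_s:=\bw\cdot\mathbf X^\tau_s$ and $n:=\lfloor\tau t\rfloor$. Since $\varphi_1+\dots+\varphi_j=1-\bar\varphi_j$, summing \eqref{eq:lambda} gives
\[
\sum_{s=1}^n\lambda^\tau_s=\sum_{s=1}^n\hat\mu_\tau(s)+a_\tau\sum_{s=1}^n(1-\bar\varphi_{n-s})\,q_s.
\]
Rearranging,
\[
(1-a_\tau)\sum_{s=1}^nq_s+a_\tau\sum_{s=1}^n\bar\varphi_{n-s}\,q_s=\sum_{s=1}^n\hat\mu_\tau(s)+\sum_{s=1}^n(q_s-\lambda^\tau_s).
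\]
Multiply by $\tau^\alpha\delta_\tau^2=(1-a_\tau)/\mu$. Because $\tau^\alpha(1-a_\tau)=\gamma$, $\bw\cdot\be=1$ and $\tau^\alpha\delta_\tau\bw=\bs$, the result is \eqref{eq:balance}.

We have $L^\tau(u)\to L(u)$ for $u>0$. Also $L^\tau(u)\le2u^{-\alpha}$, since $\bar\varphi_j\le2(j+1)^{-\alpha}$ for all $j\ge0$. Dominated convergence gives $L^\tau\to L$ in $L^1$ on bounded intervals. Finally, substituting $\sum_{s<n}\varphi_s=1-\bar\varphi_{n-1}$ in the baseline gives
\begin{equation}\label{eq:baseline}
\frac{1-a_\tau}{\mu}\,\hat\mu_\tau(n)=\int_{(n-1)/\tau}^{n/\tau}\left(\gamma+\gamma\xi_0(1-a_\tau)+\xi_0(2-a_\tau)L^\tau(u)\right)du,\qquad n\ge1.
\end{equation}
Summing over $n$ and using $a_\tau\to1$ shows that $G^\tau\to G$ locally uniformly. \qed

\subsection{Proof of Proposition~\ref{prop:tight}}\label{app:tight}

\noindent\textit{Step 1: increments of the counts.}
For fixed $\tau$, induction on $n$ shows that $\lambda^\tau_n$ and $\mathbf X^\tau_n$ have finite moments of all orders. By the conditional means and covariances of the Poisson variables,
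\begin{equation}\label{eq:martingales}
Z^{\tau,i}\quad\text{and}\quad Z^{\tau,i}Z^{\tau,j}-1_{\{i=j\}}\Lambda^\tau,\qquad i,j\in\{+,-\},
\end{equation}
are martingales. Discard the integral in \eqref{eq:balance} and take expectations. For $t\le T+1$, this gives
\[
\E|\bZ^\tau_t|^2=2\,\E\Lambda^\tau_t=2\,\E A^\tau_t\le2G^\tau(t)/\gamma\le C.
\]
Now let $s<t$ be points of the grid $\tau^{-1}\mathbb Z\cap[0,T+1]$. On the left of \eqref{eq:balance}, keep only the integral over $(s,t]$. Since $L^\tau$ is nonincreasing and $L^\tau(t-s)=a_\tau L(t-s)$,
\[
a_\tau L(t-s)\,(A^\tau_t-A^\tau_s)\le G^\tau(t)+\bs\cdot\bZ^\tau_t.
\]
Both components of $\bY^\tau$ are nondecreasing, both entries of $\bw$ are positive, and $a_\tau\ge a_{\tau_{\min}}>0$. Therefore $|\bY^\tau_t-\bY^\tau_s|\le C(1+|\bZ^\tau_t|)(t-s)^\alpha$, and
\begin{equation}\label{eq:Yinc}
\E|\bY^\tau_t-\bY^\tau_s|^2\le C(t-s)^{2\alpha}.
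\end{equation}

\medskip\noindent\textit{Step 2: increments of the martingale.}
We may generate $\mathbf X^\tau_n$ by running two fresh independent Poisson processes at rate $\lambda^\tau_n$ during $(n-1,n]$. On the grid, $Z^{\tau,i}$ then agrees with $\delta_\tau$ times a compensated counting process. The square bracket of this continuous-time martingale is $\delta_\tau^2$ times the count, which on the grid is $Y^{\tau,i}$. For grid points $s<t$, BDG and \eqref{eq:Yinc} give
\begin{equation}\label{eq:Zinc}
\E|\bZ^\tau_t-\bZ^\tau_s|^4\le C\,\E|\bY^\tau_t-\bY^\tau_s|^2\le C(t-s)^{2\alpha}.
\end{equation}

\medskip\noindent\textit{Step 3: tightness.}
The piecewise linear interpolations of $\bY^\tau$ and $\bZ^\tau$ obey the same two moment bounds $C(t-s)^{2\alpha}$ for all $0\le s<t\le T$. Within one cell, the increment is the fraction $\tau(t-s)\le1$ of the increment over the cell. A general interval splits into a grid interval and at most two parts of cells.

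Since $2\alpha>1$, the interpolations are tight by Kolmogorov's criterion. Evaluating them at $\lfloor\tau t\rfloor/\tau$ returns the step processes, so $(\bY^\tau,\bZ^\tau)$ is $C$-tight. Moreover, $\bY^\tau-\Lambda^\tau\be=\delta_\tau\bZ^\tau\to0$ uniformly in probability. Thus the triple is $C$-tight, and every limit point has the form $(Y\be,Y\be,\bZ)$ with $Y$ nondecreasing.

\medskip\noindent\textit{Step 4: limit points.}
Along a convergent subsequence, Skorokhod's theorem lets us assume almost sure uniform convergence. Let $M^\tau$ be one of the martingales \eqref{eq:martingales}. It is bounded in $L^2$, uniformly in $\tau$, by \eqref{eq:Yinc} and \eqref{eq:Zinc} with $s=0$ and the relation $\Lambda^\tau=Y^{\tau,+}-\delta_\tau Z^{\tau,+}$. Hence the identity $\E[H\,(M^\tau_t-M^\tau_s)]=0$ passes to the limit whenever $s<t$ and $H$ is a bounded continuous function of finitely many values of $(\Lambda^\tau,\bZ^\tau)$ on $[0,s]$. So $Z^i$ and $Z^iZ^j-1_{\{i=j\}}Y$ are continuous martingales in the filtration of $(Y,\bZ)$, and therefore in its usual augmentation. This identifies the brackets.

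Integrating \eqref{eq:balance} in time gives, by Fubini's theorem,
\[
\int_0^tL^\tau(u)A^\tau_{t-u}\,du=\int_0^t\left(G^\tau(s)-\gamma A^\tau_s+\bs\cdot\bZ^\tau_s\right)ds.
\]
Here $L^\tau\to L$ in $L^1$, and $(A^\tau,G^\tau,\bZ^\tau)\to(Y,G,\bZ)$ uniformly. The limit of this equation is \eqref{eq:pair}. \qed

\subsection{Proof of Proposition~\ref{prop:unique}}\label{app:unique}

Let $(Y,\bZ)$ be a balanced pair.

\medskip\noindent\textit{Step 1: exponential moments.}
Since $Y$ is nonnegative and nondecreasing, so is $I^{1-\alpha}Y(t)=\int_0^tL(u)Y_{t-u}\,du$. The continuous integrand on the right of \eqref{eq:pair} is therefore nonnegative:
\begin{equation}\label{eq:barrier}
\gamma Y_t\le G(t)+\bs\cdot\bZ_t,\qquad 0\le t\le T.
\end{equation}
Put $\kappa:=\gamma/|\bs|^2$. A positive local martingale is a supermartingale, so \eqref{eq:barrier} gives
\[
1\ge\E\exp\left(\kappa\,\bs\cdot\bZ_T-\tfrac12\kappa\gamma Y_T\right)\ge e^{-\kappa G(T)}\,\E\exp\left(\tfrac12\kappa\gamma Y_T\right).
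\]
By BDG, $Z^*:=\sup_{t\le T}|\bZ_t|$ has moments of all orders. For real $u$ with $4u^2\le\kappa\gamma$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:mgf}
\left(\E e^{uZ^i_t}\right)^2\le\E\left[e^{2uZ^i_t-2u^2Y_t}\right]\E\left[e^{2u^2Y_T}\right]<\infty.
\end{equation}

\medskip\noindent\textit{Step 2: the bracket is affine in the martingale.}
The norm of $I^{m\alpha}$ on $C([0,T])$ is $T^{m\alpha}/\Gamma(m\alpha+1)$. Iterating \eqref{eq:pair2} therefore gives the absolutely convergent series
\begin{equation}\label{eq:affine}
Y=\sum_{m\ge1}(-\gamma)^{m-1}I^{m\alpha}\left(G+\bs\cdot\bZ\right).
\end{equation}

\medskip\noindent\textit{Step 3: induction on the degree.}
Call $Z^{i_1}_{t_1}\cdots Z^{i_n}_{t_n}$ a monomial of degree $n$. We claim that the expectation of each monomial is the same for all balanced pairs. It equals $1$ in degree zero and $0$ in degree one. Let $n\ge2$, and assume the claim in degrees below $n$.

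If $F$ is a monomial of degree $n-2$, then \eqref{eq:affine} and Fubini's theorem express $\E[FY_t]$ through $\E[F]$ and the function $s\mapsto\E[F\bZ_s]$. These involve degrees at most $n-1$. Thus $\E[FY_t]$ is the same for all balanced pairs.

It\^o's formula for the product of the stopped martingales $Z^{i_k}_{\cdot\wedge t_k}$ gives
\[
\E\prod_{k=1}^nZ^{i_k}_{t_k}=\sum_{\substack{j<k\\ i_j=i_k}}\E\int_0^{t_j\wedge t_k}F^{jk}_s\,dY_s,
\qquad F^{jk}_s:=\prod_{l\ne j,k}Z^{i_l}_{s\wedge t_l}.
\]
The stochastic integrals have mean zero, because their brackets are bounded by the integrable variable $(Z^*)^{2n-2}Y_T$. Each integral on the right is the limit of Riemann sums $\sum_rF^{jk}_{s_r}(Y_{s_{r+1}}-Y_{s_r})$ over deterministic partitions, and these sums are dominated by $(Z^*)^{n-2}Y_T$. Their expectations are the same for all balanced pairs, since $F^{jk}_{s_r}$ has degree $n-2$. This proves the claim.

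Every finite linear combination of the variables $Z^i_t$ thus has prescribed moments. By \eqref{eq:mgf} and H\"older's inequality, its moment generating function is finite near zero, so its law is prescribed too. This determines the finite-dimensional laws of $\bZ$ and, by \eqref{eq:affine}, the law of $(Y,\bZ)$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:rate}

Write $K_\alpha(u):=u^{\alpha-1}/\Gamma(\alpha)$ for $u>0$, and $K_\alpha(u):=0$ otherwise. Let $C^\eta$ be the space of $\eta$-H\"older functions on $[0,T]$, with $C^0$ the continuous functions. We need the following form of the lemma of \cite{HL28}.

\begin{lemma}[Fractional integrals of H\"older functions]\label{lem:HL}
Let $0\le\eta<1$ and $f\in C^\eta$, with $f(0)=0$.
\begin{enumerate}
\item[(i)] If $\alpha+\eta<1$, then $I^\alpha f\in C^{\alpha+\eta}$.
\item[(ii)] If $\alpha+\eta>1$, then $I^\alpha f$ has a derivative in $C^{\alpha+\eta-1}$, given by
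\begin{equation}\label{eq:derivative}
(I^\alpha f)'(t)=\lim_{r\downarrow0}\left[K_\alpha(r)f(t)+\int_0^tK_\alpha'(t-s+r)f(s)\,ds\right].
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $f$ by zero to negative times, which preserves its H\"older bound. Let $0\le t<t+h\le T$.

(i) The function $K_\alpha(\cdot+h)-K_\alpha$ has integral zero over $\R$. Hence
\[
I^\alpha f(t+h)-I^\alpha f(t)=\int_{-h}^\infty\big(K_\alpha(u+h)-K_\alpha(u)\big)\big(f(t-u)-f(t)\big)\,du.
\]
By scaling, the absolute value is at most $Ch^{\alpha+\eta}\int_{-1}^\infty|K_\alpha(u+1)-K_\alpha(u)|\,|u|^\eta\,du$. The last integral is finite because $\alpha+\eta<1$.

(ii) For $r\ge0$, put
\[
D_r(t):=\int_0^\infty K_\alpha'(u+r)\big(f(t-u)-f(t)\big)\,du.
\]
The integrand is dominated by the integrable function $Cu^{\alpha-2}(u\wedge T)^\eta$, so $D_r\to D_0$ boundedly as $r\downarrow0$. For $r>0$, $D_r(t)$ equals the expression in square brackets in \eqref{eq:derivative}, which is the derivative of $t\mapsto\int_0^tK_\alpha(t-s+r)f(s)\,ds$. Letting $r\downarrow0$ gives $I^\alpha f=I^1D_0$. Finally,
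\[
|D_0(t+h)-D_0(t)|\le C\int_0^\infty u^{\alpha-2}(u\wedge h)^\eta\,du\le Ch^{\alpha+\eta-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:tight} and~\ref{prop:unique}, the whole sequence converges in law to $(Y\be,Y\be,\bZ)$, where $(Y,\bZ)$ is a balanced pair. Recall from \eqref{eq:pair2} that $Y_t=\xi_0t+I^\alpha U(t)$.

\medskip\noindent\textit{Step 1: the rate process.}
We argue path by path, following \cite{JR16}. Let $\eta_*$ be the supremum of the $\eta\in[0,1)$ such that $Y\in C^\eta$. Lemma~\ref{lem:HL}(i) with $\eta=0$ shows that $\eta_*\ge\alpha$. By Dambis--Dubins--Schwarz, $U\in C^\eta$ for all $\eta<\eta_*/2$. Lemma~\ref{lem:HL}(i) then gives
\[
\eta_*\ge\min\{1,\alpha+\eta_*/2\}.
\]
Since $\alpha>1/2$, this forces $\eta_*=1$. Thus $U$ is H\"older of every order below $1/2$. By Lemma~\ref{lem:HL}(ii), the derivative $v:=Y'=\xi_0+(I^\alpha U)'$ exists and lies in $C^{\alpha-1/2-\epsilon}$ for every $\epsilon\in(0,\alpha-1/2)$. It is adapted by \eqref{eq:derivative}, and nonnegative because $Y$ is nondecreasing.

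\medskip\noindent\textit{Step 2: the Volterra equation.}
Adjoin an independent planar Brownian motion $\widetilde\bB$, and set
\[
\bB_t:=\int_0^t1_{\{v_s>0\}}v_s^{-1/2}\,d\bZ_s+\int_0^t1_{\{v_s=0\}}\,d\widetilde\bB_s.
\]
By L\'evy's characterization, $\bB$ is a planar Brownian motion. It satisfies \eqref{eq:limit}, and $\bs\cdot\bB=|\bs|W^V$. Hence
\[
dU_t=\gamma(1-v_t)\,dt+|\bs|\sqrt{v_t}\,dW^V_t.
\]
For $f=U$, integration by parts turns the expression in square brackets in \eqref{eq:derivative} into $\int_0^tK_\alpha(t-s+r)\,dU_s$. As $r\downarrow0$, we have $K_\alpha(\cdot+r)\to K_\alpha$ in $L^2(0,T)$. Since $v$ has bounded paths, the integrals converge in probability. So for every $t$, almost surely,
\begin{equation}\label{eq:convolution}
(I^\alpha U)'(t)=\int_0^tK_\alpha(t-s)\,dU_s.
\end{equation}
The left side is $v_t-\xi_0$, which proves \eqref{eq:v}.

\medskip\noindent\textit{Step 3: uniqueness among all weak solutions.}
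Let $v$ now be any nonnegative weak solution of \eqref{eq:v}. If only $W^V$ is given, obtain $\bB$ by adjoining an independent Brownian motion and rotating. Put $Y:=\int_0^\cdot v_s\,ds$ and $\bZ:=\int_0^\cdot\sqrt{v_s}\,d\bB_s$, and define $U$ as in \eqref{eq:pair2}.

The paths of $Y$ are Lipschitz, so those of $U$ are H\"older of every order below $1/2$, and the proof of \eqref{eq:convolution} applies. Equation \eqref{eq:v} then says that the continuous processes $v-\xi_0$ and $(I^\alpha U)'$ coincide. Integrating gives \eqref{eq:pair2}, so $(Y,\bZ)$ is a balanced pair. Proposition~\ref{prop:unique} determines its law, and with it the law of $v=Y'$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:price}}\label{app:price}

Since $\log(2-e^{-c})=c-c^2+O(c^3)$ as $c\to0$, we have $d_\tau/c_\tau^2\to1$. By \eqref{eq:price} and Theorem~\ref{thm:main}, $P^\tau$ converges in law to $\bp\cdot\bZ-\theta Y/2=P$. Multiplying \eqref{eq:v} by $\theta$ gives the equivalent equation for $V$, with $V_0=\theta\xi_0$ and $\gamma\nu=\sqrt\theta\,|\bs|$. The correlation $\rho$ is the inner product of the unit vectors $(1,-1)/\sqrt2$ and $(1,\beta)/\sqrt{1+\beta^2}$. \qed

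\section{Proof of Theorem~\ref{thm:call}}\label{app:call}

\noindent\textit{Step 1: the means.}
Given the past, the exponential of the $n$th increment of $P^\tau$ has mean
\[
\exp\left(\lambda^\tau_n\left(e^{c_\tau-d_\tau}+e^{-c_\tau}-2\right)\right)=1.
\]
Hence $\E e^{P^\tau_T}=1$, as noted by \cite{WCZ25}.

The identity $\E e^{P_T}=1$ is also known \citep[Lemma~7.3]{ALP19}. We derive it from \eqref{eq:barrier} by the standard change-of-measure argument, used for example by \cite{Gas19}. Since $|\bp|^2=\theta$, the process $e^P$ is the stochastic exponential of $\bp\cdot\bZ$. Let $T_m:=T\wedge\inf\{t:Y_t\ge m\}$. By Novikov's criterion, $d\mathbb Q_m:=e^{P_{T_m}}d\mathbb P$ defines a probability measure. By Girsanov's theorem, $\bZ-\bp Y$ stopped at $T_m$ is a $\mathbb Q_m$-local martingale, and it is a martingale because its bracket is bounded. Since $\beta>1$, we have $\bs\cdot\bp<0$, so \eqref{eq:barrier} yields
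\[
\gamma m\,\mathbb Q_m(T_m<T)\le\gamma\,\E^{\mathbb Q_m}Y_{T_m}\le G(T)+(\bs\cdot\bp)\,\E^{\mathbb Q_m}Y_{T_m}\le G(T).
\]
Therefore $1\ge\E e^{P_T}\ge\mathbb Q_m(T_m=T)\to1$ as $m\to\infty$.

\medskip\noindent\textit{Step 2: the prices.}
By Corollary~\ref{cor:price} and Skorokhod's theorem, we may assume that $e^{P^\tau_T}\to e^{P_T}$ almost surely. These variables are nonnegative with mean one, so Scheff\'e's lemma gives convergence in $L^1$. For every strike, the two call prices differ by at most $S_0\,\E|e^{P^\tau_T}-e^{P_T}|$, which tends to zero. \qed

\end{document}
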